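\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\br}{\hat{\mathsf{R}}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\alt}{\mathsf{A}}
\newcommand{\spl}{\boldsymbol{s}}
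\newcommand{\Ric}{\mathrm{Ricci}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\qdim}{\mathrm{qdim}}
\newcommand{\imet}{(\cdot,\cdot)}
\newcommand{\gb}{\bar{\gamma}}

\begin{document}

\title{Einstein metrics on quantum flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Einstein equation on every quantum flag manifold, irreducible or not, for every complex value of $q$ at which the quantum group is defined. We use the horizontal differential calculus, which in the irreducible case is that of Heckenberger and Kolb. If $q$ is not a root of unity, there is a unique symmetric Einstein metric up to scale, with no covariance assumed, and its coefficients are $q$-analogues of those of the K\"ahler--Einstein metric. At roots of unity we determine exactly when this metric survives, when it is replaced by Ricci-flat metrics, and when the Einstein condition fails.
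\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
A flag manifold $G/P_S$ carries an invariant K\"ahler--Einstein metric, unique up to scale. Its coefficients are the \emph{Koszul numbers} $h_x$, the coordinates of the first Chern class in the basis of fundamental weights \cite[Chapter 8]{Besse}. This paper proves a quantum version of this fact.

We work in the \emph{quantum Riemannian geometry} of Beggs and Majid \cite{BM}. One starts from an algebra $\B$ with a differential calculus $\Omega^\bullet$, whose one-forms we denote by $\Omega$. A \emph{quantum metric} is an invertible element $g\in\Omega\otimes_\B\Omega$, and it is \emph{symmetric} if $\wedge(g)=0$. A \emph{quantum Levi-Civita connection} is a torsion-free bimodule connection preserving $g$. To contract its curvature to a \emph{Ricci tensor}, one also needs a map splitting the wedge product. The \emph{Einstein condition} is the equation $\Ric=kg$ for a scalar $k$.

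\subsection*{Quantum flag manifolds}
The Einstein condition was established by Majid for the quantum $2$-sphere \cite{Maj05}, and by Matassa for all quantum projective spaces with $0<q<1$ \cite{Mat22}. Matassa conjectured in \cite{Mat21} that it holds for all \emph{irreducible} quantum flag manifolds, with the calculi of Heckenberger and Kolb \cite{HK04,HK06}. For these spaces, Bhowmick, Ghosh, Krutov and \'O Buachalla classified the covariant metrics and constructed the Levi-Civita connection \cite{BGKO}. Building on this, Matassa \cite{Mat26} proved the Einstein condition for $q$ in some real interval around $1$. His argument relies on the classical limit, and the other values of $q$ are left there as an open problem.

We treat all quantum flag manifolds, and all $q\in\C^\times$ with $q_i^2\neq1$ for every simple root. We use the \emph{horizontal calculus}
\[
\Omega=\bigoplus_{x\notin S}(\Omega_{x,+}\oplus\Omega_{x,-}),
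\]
whose tangent space is generated by the simple root vectors under the Levi factor. Classically it is dual to the standard bracket-generating distribution on $G/P_S$. This distribution is the whole tangent bundle exactly in the irreducible case, where we recover the Heckenberger--Kolb calculus. The splitting maps are those of \cite{Mat22,Mat26}, namely combinations of the identity and the generalized braiding on each component. We call them \emph{standard}.

\subsection*{Results}
The covariant quantum metrics are $g=\sum_{x\notin S}(a_x\gamma_x+b_x\gb_x)$ with $a_x,b_x\in\C^\times$, for certain invariant tensors $\gamma_x$ and $\gb_x$. The symmetric ones are those with $a_x=b_x$. All of them share the same Levi-Civita connection. We compute its Riemann and Ricci tensors in closed form, and obtain the following.

\begin{theorem*}
Consider any quantum flag manifold, with the horizontal calculus and standard splitting maps.
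\begin{enumerate}
\item If $q_x^{4h_x}\neq1$ for all $x\notin S$, then for each $k\neq0$ there is exactly one symmetric covariant metric with $\Ric=kg$, namely
\[
g=\frac1k\sum_{x\notin S}\frac{[h_x]_{q_x}}{q_x^{h_x}+q_x^{-h_x}}\,(\gamma_x+\gb_x).
\]
No covariant metric is Ricci-flat.
\item If $q_x^{2h_x}=1$ for all $x\notin S$, then every covariant metric is Ricci-flat.
\item In all other cases no symmetric covariant metric is Einstein.
\end{enumerate}
\end{theorem*}

For irreducible flag manifolds, part (1) contains the conjecture of \cite{Mat21}, with an explicit Einstein constant. For the other flag manifolds the Einstein condition is no longer automatic from symmetry and scaling: it selects one ray in a family of metrics with $b_2(G/P_S)$ parameters. Parts (2) and (3) have no classical counterpart, and they already occur for projective spaces. We also classify the non-symmetric Einstein metrics and compute the scalar curvature.

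Away from roots of unity, the choices made above are essentially forced.

\begin{theorem*}
Suppose that $q$ is not a root of unity. Then every quantum metric on $\Omega$ is covariant, and $\Omega$ has exactly one bimodule connection. A splitting map is standard if and only if it commutes with the generalized braidings. In particular, the symmetric Einstein metric is unique up to scale among all quantum metrics.
\end{theorem*}

For a non-irreducible flag manifold the horizontal calculus is smaller than the classical one, and one would prefer a calculus of classical dimension. We show that this is impossible within a natural class: enlarging $\Omega$ to the classical size destroys all covariant quantum metrics (Theorem \ref{thm:nogo}). For the full flag manifold of $SU_3$, a related obstruction to K\"ahler structures was found in \cite{COR}.

Our main tool is a formula expressing the curvature of any homogeneous bundle as a braided commutator with a two-form. It comes from reading the relation $[E_x,F_x]=(K_x-K_x^{-1})/(q_x-q_x^{-1})$ in the braided category of modules over the Levi factor. This way of reading it is Majid's double bosonisation \cite{Maj99}, applied to parabolic subalgebras in \cite{Gra}. In the irreducible case, descriptions of the calculus through the adjoint action of the Levi factor appear in \cite{Kra,Tan}. The $q$-integers in the curvature of line bundles over quantum projective spaces were found in \cite{KO}.

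\subsection*{Organization}
Section \ref{sec:prelim} sets up quantum groups and homogeneous bundles, without assuming semisimplicity. Section \ref{sec:calculus} constructs the calculus, the metrics and the connection. The Riemann tensor is computed in Section \ref{sec:riemann} and the Ricci tensor in Section \ref{sec:ricci}, where the first theorem is proved. Section \ref{sec:choices} proves the second theorem and the obstruction just mentioned. Appendix \ref{sec:examples} contains examples and the classical limit, and Appendix \ref{sec:derivations} a lemma on point derivations.

\section{Preliminaries}\label{sec:prelim}

In this section we fix our conventions and introduce the modules and bundles used in the rest of the paper.

\subsection{Quantum groups}
Let $\g$ be a complex simple Lie algebra with simple roots $\{\alpha_i\}_{i\in I}$ and fundamental weights $\omega_i$. We normalize $(\alpha,\alpha)=2$ for short roots. Fix $q\in\C^\times$, put $q_i=q^{(\alpha_i,\alpha_i)/2}$, and assume throughout that
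\[
q_i^2\neq1\quad\text{for all }i\in I.
\]
We write $[n]_t=(t^n-t^{-n})/(t-t^{-1})$.

Let $U$ be Lusztig's divided power form of $U_q(\g)$, specialized at $q$. If $q$ is not a root of unity, this is the usual $U_q(\g)$. The coproduct is
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,
\]
and the antipode is denoted by $\mathsf S$. Fix a proper subset $S\subset I$. The \emph{Levi factor} $U_S$ is generated by the Cartan part of $U$ and by $E_j^{(n)},F_j^{(n)}$ with $j\in S$. \emph{The letters $x,y$ always denote elements of $I\setminus S$.}

Modules over $U$ or $U_S$ are finite-dimensional weight modules of type 1, unless they are spaces of sections. A \emph{morphism} is a $U_S$-linear map. We use the following standard facts, valid for every $q$ \cite[Chapters 31 and 32]{Lus}. The Weyl module of highest weight $\lambda$ has the classical character, and it is universal among modules generated by a vector of weight $\lambda$ killed by all $E_j^{(n)}$ with $n>0$. The same holds for lowest weights. The $U_S$-modules have a braiding of the form
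\begin{equation}\label{eq:braiding}
\br_{W,W'}(w\otimes w')=q^{(\wt\,w,\wt\,w')}\,w'\otimes w+\cdots,
\end{equation}
where the remaining terms are obtained by raising $w'$ and lowering $w$. In particular they are absent if $w$ is a lowest or $w'$ a highest weight vector.

Let $\rho$ and $\rho_S$ be the half-sums of the positive roots of $\g$ and of the Levi subalgebra $\mathfrak l_S$. The \emph{Koszul numbers} $h_x$ and the scalars $\theta_x$ are
\begin{equation}\label{eq:koszul}
h_x=(2\rho-2\rho_S,\alpha_x^\vee),\qquad \theta_x=q_x^{h_x}=q^{(\alpha_x,\alpha_x)-(2\rho_S,\alpha_x)}.
\end{equation}
Note that $h_x\geq2$.

\subsection{The cotangent module}
Let $\Delta_x$ be the set of roots congruent to $\alpha_x$ modulo the roots of $\mathfrak l_S$. The corresponding root spaces span a simple $\mathfrak l_S$-module with lowest weight $\alpha_x$ \cite{ABS}.

\begin{lemma}
The Weyl module of $U_S$ with highest weight $-\alpha_x$ is simple, and so is the one with lowest weight $\alpha_x$.
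\end{lemma}

\begin{proof}
By symmetry we consider the first one. Its weights are the $-\beta$ with $\beta\in\Delta_x$, with multiplicity one. We show by induction on the height of $\beta$ that each of them occurs in the simple quotient.

If $\beta\neq\alpha_x$, there is $j\in S$ such that $-\beta$ is not the top $\nu$ of its $\alpha_j$-string. By induction the simple quotient has a vector $w\neq0$ of weight $\nu$. We have $E_jF_jw=[m]_{q_j}w$ with $m=(\nu,\alpha_j^\vee)\in\{1,2,3\}$. If $m>1$, then $q_j=q$ and $q^m=q_i$ for a long simple root $\alpha_i$. Hence $[m]_{q_j}\neq0$ in all cases, and $\nu-\alpha_j$ occurs. The string has at most four elements and the set of weights is stable under the reflection $s_j$, so the whole string occurs.
\end{proof}

Let $V_{x,+}$ be the simple module with lowest weight $\alpha_x$, with weight basis $\{v_\beta\}_{\beta\in\Delta_x}$. Let $V_{x,-}$ be its dual, with dual basis $\{f_\beta\}$. We put
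\[
P_\pm=\bigoplus_xV_{x,\pm},\qquad P=P_+\oplus P_-,\qquad \gamma_x=\sum_{\beta\in\Delta_x}v_\beta\otimes f_\beta.
\]
The tensor $\gamma_x$ is invariant. Let $\pi_x^+,\pi_x^-\colon P\to\C$ be the coefficients of $v_{\alpha_x}$ and $f_{\alpha_x}$.

The \emph{degree} of an element of the root lattice is the sum of its coefficients at the roots $\alpha_x$. Thus $P_\pm$ has degree $\pm1$, and therefore
\begin{equation}\label{eq:parity}
\Hom_{U_S}(P,P\otimes P)=0.
\end{equation}

\begin{lemma}\label{lem:universal}
Let $W$ and $W'$ be $U_S$-modules.
\begin{enumerate}
\item Composition with $\pi_x^+\otimes\id$ identifies the morphisms $W\to V_{x,+}\otimes W'$ with the linear maps $X\colon W\to W'$ of weight $-\alpha_x$ such that $XE_j^{(n)}=q^{n(\alpha_j,\alpha_x)}E_j^{(n)}X$ for $j\in S$ and all $n$.
\item Composition with $\pi_x^-\otimes\id$ identifies the morphisms $W\to V_{x,-}\otimes W'$ with the linear maps of weight $\alpha_x$ commuting with all $F_j^{(n)}$, $j\in S$.
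\item A morphism $W\to V_{x,+}\otimes V_{y,-}\otimes W'$ is determined by its composition with $\pi_x^+\otimes\pi_y^-\otimes\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any module $V$, morphisms $W\to V\otimes W'$ correspond to morphisms $V^*\to\Hom(W,W')$. Now $V_{x,+}^*$ is the Weyl module with highest weight vector $\pi_x^+$, and $V_{x,-}^*$ is the one with lowest weight vector $\pi_x^-$. By the coproduct formulae, the conditions in (1) and (2) say that the linear map is a highest, respectively lowest, weight vector of $\Hom(W,W')$. For (3), the module $V_{y,-}^*\otimes V_{x,+}^*$ is generated by $\pi_y^-\otimes\pi_x^+$, the product of a lowest and a highest weight generator.
\end{proof}

\subsection{Homogeneous bundles}
Let $\A\subset U^*$ be the algebra of matrix coefficients of $U$-modules. For a $U_S$-module $W$ we define
\[
\Gamma(W)=\{s\in\A\otimes W: s(zu)=z\,s(u)\text{ for }z\in U_S,\ u\in U\},
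\]
viewing $s$ as a function $U\to W$. The \emph{quantum flag manifold} is the algebra $\B=\Gamma(\C)$. Invariance is often imposed on the other side. The two conventions are exchanged by the algebra anti-automorphism and coalgebra automorphism $E_i\mapsto F_iK_i$, $F_i\mapsto K_i^{-1}E_i$, $K_i\mapsto K_i$. We write $\B^+$ for the kernel of $\varepsilon(b)=b(1)$.

The algebra $U$ acts on $\Gamma(W)$ by right translation, and \emph{covariant} means $U$-linear. The invariant sections are the \emph{constant} ones, $u\mapsto\varepsilon(u)w$ with $w\in W$ invariant. Given a $U$-module $M$, a vector $m\in M$ and a morphism $\varphi\colon M\to W$, we write
\[
[\varphi,m]\in\Gamma(W),\qquad [\varphi,m](u)=\varphi(um).
\]
Every section $s$ has this form: take $M=Us$, $m=s$, and let $\varphi$ be evaluation at $1$. The product of $\A$ gives $[\varphi,m][\varphi',m']=[\varphi\otimes\varphi',m\otimes m']$, so each $\Gamma(W)$ is a $\B$-bimodule. A morphism $W\to W'$ induces a covariant bimodule map $\Gamma(W)\to\Gamma(W')$, which we denote by the same letter.

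We call $W$ \emph{admissible} if there are a $U$-module $M$ and morphisms $\iota\colon W\to M$ and $\pi\colon M\to W$ with $\pi\iota=\id$. This property is preserved by sums, summands, tensor products and duals.

\begin{lemma}\label{lem:bundles}
Let $W$ be admissible, with $M,\iota,\pi$ as above, and let $\{m_i\}$ be a basis of $M$. Let $W'$ be any $U_S$-module.
\begin{enumerate}
\item Multiplication gives an isomorphism $\Gamma(W')\otimes_\B\Gamma(W)\cong\Gamma(W'\otimes W)$.
\item For $s\in\Gamma(W)$ there are $b_i\in\B$ such that $(\chi\iota)(s)=\sum_ib_i[\chi,m_i]$ for every morphism $\chi$ defined on $M$. In particular $s=\sum_ib_i[\pi,m_i]$.
\item Every covariant left $\B$-linear map $\Gamma(W)\to\Gamma(W')$ comes from a morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Gamma(W')\otimes M\to\Gamma(W'\otimes M)$, $s\otimes m\mapsto s[\id,m]$, is bijective. Its inverse sends $t$ to $u\mapsto(1\otimes\mathsf S^{-1}(u_{(2)}))t(u_{(1)})$. In particular $\Gamma(M)$ is a free left $\B$-module with basis $[\id,m_i]$. This gives (1) for $M$, hence for its summands. For (2), expand $\iota(s)$ in this basis and apply $\chi$.

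For (3), let $F$ be such a map. If $s(1)=0$, then the $b_i$ lie in $\B^+$, so $F(s)(1)=0$. Hence $F(s)(1)=f(s(1))$ for a linear map $f\colon W\to W'$. Covariance shows that $f$ is a morphism and that $F(s)(u)=f(s(u))$.
\end{proof}

We use the identification (1) without further comment.

\section{The horizontal calculus}\label{sec:calculus}

In this section we construct the differential calculus together with a connection on every homogeneous bundle. We then classify the covariant metrics.

\subsection{Generalized braiding}
For a $U_S$-module $W$, define $\sigma_W\colon W\otimes P\to P\otimes W$ by
\[
\sigma_W=\br_{W,P_+}\ \text{ on }W\otimes P_+,\qquad \sigma_W=\br_{P_-,W}^{-1}\ \text{ on }W\otimes P_-.
\]
It is natural in $W$, and $\sigma_{W\otimes W'}=(\sigma_W\otimes\id)(\id\otimes\sigma_{W'})$. By \eqref{eq:braiding} we have
\begin{equation}\label{eq:pisigma}
(\pi_x^\pm\otimes\id)\,\sigma_W(w\otimes p)=\pi_x^\pm(p)\,K_xw.
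\end{equation}
We write $\sigma=\sigma_P$. It satisfies $\sigma^2=\id$ on the \emph{mixed part} $(P_+\otimes P_-)\oplus(P_-\otimes P_+)$, and on $P_-\otimes P_+$ we have
\begin{equation}\label{eq:pipisigma}
(\pi_x^+\otimes\pi_y^-)\,\sigma=q^{-(\alpha_x,\alpha_y)}\,\pi_y^-\otimes\pi_x^+.
\end{equation}
Put $\sigma_W^{(2)}=(\id\otimes\sigma_W)(\sigma_W\otimes\id)\colon W\otimes P\otimes P\to P\otimes P\otimes W$. Naturality with respect to the morphism $\sigma_W$ gives
\begin{equation}\label{eq:braid}
(\sigma\otimes\id)\,\sigma_W^{(2)}=\sigma_W^{(2)}\,(\id\otimes\sigma).
\end{equation}

Let $M$ be a $U$-module. The operators $F_xK_x$ and $E_x$ satisfy conditions (1) and (2) of Lemma \ref{lem:universal}. So there is a unique morphism $\delta_M\colon M\to P\otimes M$ with
\[
(\pi_x^+\otimes\id)\,\delta_M=F_xK_x,\qquad(\pi_x^-\otimes\id)\,\delta_M=E_x\qquad\text{for all }x.
\]
By uniqueness it is natural for $U$-linear maps. We put $\delta_M^{(2)}=(\id\otimes\delta_M)\delta_M$.

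Finally, let $\alt\colon P\otimes P\to P_+\otimes P_-$ be the identity on $P_+\otimes P_-$, the map $-\sigma$ on $P_-\otimes P_+$, and zero on the other two components. For any $U_S$-module $W$ define
\begin{equation}\label{eq:Q}
\Q_W(w)=\sigma_W^{(2)}(w\otimes\kappa)-\kappa\otimes w,\qquad \kappa=\sum_x\frac{\gamma_x}{q_x-q_x^{-1}}.
\end{equation}
This is a morphism $W\to P_+\otimes P_-\otimes W$, natural in $W$, and $\Q_\C=0$.

\begin{lemma}\label{lem:delta}
For $U$-modules $M$ and $M'$ we have
\begin{align}
\delta_{M\otimes M'}&=\delta_M\otimes\id+(\sigma_M\otimes\id)(\id\otimes\delta_{M'}),\label{eq:leibniz}\\
(\alt\otimes\id)\,\delta_M^{(2)}&=\Q_M.\label{eq:cross}
\end{align}
\end{lemma}

\begin{proof}
\textit{First identity.} By Lemma \ref{lem:universal} it suffices to apply $\pi_x^\pm$. By \eqref{eq:pisigma} the identity then becomes $\Delta(X)=X\otimes1+K_x\otimes X$, which holds for $X=F_xK_x$ and $X=E_x$.

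\textit{Second identity.} It suffices to apply $\pi_x^+\otimes\pi_y^-$. By \eqref{eq:pipisigma} the left-hand side gives
\[
E_yF_xK_x-q^{-(\alpha_x,\alpha_y)}F_xK_xE_y=[E_y,F_x]K_x=\delta_{xy}\frac{K_x^2-1}{q_x-q_x^{-1}}.
\]
Using \eqref{eq:pisigma} twice, the right-hand side gives the same operator.
\end{proof}

\subsection{Differential calculus}
Put $\Omega=\Gamma(P)$, $\Omega_\pm=\Gamma(P_\pm)$ and $\Omega_{x,\pm}=\Gamma(V_{x,\pm})$. Define
\[
\nabla\colon\Gamma(W)\to\Gamma(P\otimes W),\qquad\nabla[\varphi,m]=[(\id\otimes\varphi)\delta_M,m].
\]
This is well defined and covariant. Indeed, by naturality it can be computed with $M$ any finite-dimensional $U$-submodule of $\Gamma(W)$ containing the section, and $\varphi$ the evaluation at $1$. For $W=\C$ we write $\dd\colon\B\to\Omega$. From \eqref{eq:leibniz} we obtain
\begin{equation}\label{eq:product}
\nabla(ss')=\nabla(s)s'+(\sigma_W\otimes\id)(s\,\nabla s'),\qquad s\in\Gamma(W),\ s'\in\Gamma(W').
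\end{equation}
In particular $\dd$ is a derivation.

\begin{lemma}\label{lem:generation}
There are a $U$-module $M$ and morphisms $\varphi\colon M\to\C$ and $\iota\colon P\to M$ such that $\pi=(\id\otimes\varphi)\delta_M$ satisfies $\pi\iota=\id$. Hence $P$ is admissible and $\Omega=\B\,\dd\B$.
\end{lemma}

\begin{proof}
Taking direct sums, it suffices to split $V_{x,+}\oplus V_{x,-}$ for one $x$. Let $N$ be the Weyl module of $U$ with highest weight $\omega_x$ and highest weight vector $v$. Let $\xi\in N^*$ be the weight vector with $\xi(v)=1$. Take $M=N\otimes N^*$ and $\varphi(n\otimes f)=\xi(n)f(v)$. Then $\varphi$ is a morphism and $m_0=v\otimes\xi$ is $U_S$-invariant.

The vector $E_xm_0=q_x\,v\otimes E_x\xi$ is a lowest weight vector for $U_S$ of weight $\alpha_x$. The vector $F_xm_0=q_x\,F_xv\otimes\xi$ is a highest weight vector of weight $-\alpha_x$. They define morphisms $\iota_\pm\colon V_{x,\pm}\to M$. The summands of $P$ are simple and pairwise non-isomorphic, so $\pi\iota_\pm$ are scalar multiples of the inclusions. The scalars are $\varphi(F_xK_xE_xm_0)$ and $\varphi(E_xF_xm_0)$. They are non-zero because $F_xE_x\xi=\xi$ and $E_xF_xv=v$, so we can rescale $\iota_\pm$.

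The last claim follows from Lemma \ref{lem:bundles}(2), since $[\pi,m]=\dd[\varphi,m]$.
\end{proof}

Thus $(\Omega,\dd)$ is a covariant first-order calculus, which we call the \emph{horizontal calculus}. By \eqref{eq:product}, for admissible $W$ the map $\nabla$ is a bimodule connection on $\Gamma(W)$ with generalized braiding $\sigma_W$. On a tensor product it is the tensor product connection.

Let $\Omega^\bullet$ be the universal differential calculus of $\Omega$. Then $\Omega^2$ is the quotient of $\Omega\otimes_\B\Omega$ by the bimodule generated by the sums $\sum\dd a_i\otimes\dd b_i$ with $\sum a_i\dd b_i=0$.

\begin{proposition}\label{prop:wedge}
The connection $\nabla$ on $\Omega$ is torsion-free, that is $\wedge\circ\nabla=\dd$, and we have $\wedge\circ(\id+\sigma)=0$. Moreover $\wedge$ maps $\Omega_+\otimes_\B\Omega_-$ isomorphically onto its image $\Omega^{(1,1)}$.
\end{proposition}

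\begin{proof}
Use Lemma \ref{lem:generation} and put $p_i=[\varphi,m_i]$. By Lemma \ref{lem:bundles}(2), any $\omega\in\Omega$ can be written as $\sum b_i\,\dd p_i$ in such a way that $\sum b_i\nabla\dd p_i=((\id\otimes\pi)\delta_M\iota)(\omega)$. This vanishes by \eqref{eq:parity}. Hence $\nabla\omega=\sum\dd b_i\otimes\dd p_i$ and $\wedge\nabla\omega=\dd\omega$. It follows that
\[
\wedge\sigma(\omega\otimes\dd b)=\dd(\omega b)-(\dd\omega)b=-\omega\wedge\dd b.
\]

For any $b=[\psi,m]\in\B$, equation \eqref{eq:cross} and naturality give $\alt(\nabla\dd b)=[\Q_\C\psi,m]=0$. If $\sum a_i\dd b_i=0$, then $\sum\dd a_i\otimes\dd b_i=-\sum a_i\nabla\dd b_i$, which is killed by $\alt$. So $\alt$ factors through $\Omega^2$, and it gives a left inverse of $\wedge$ on $\Omega_+\otimes_\B\Omega_-$.
\end{proof}

\begin{remark}
Suppose that the flag manifold is irreducible and $q$ is not a root of unity. Then $\Omega_\pm$ are two non-isomorphic irreducible covariant calculi of finite dimension. By \cite[Theorem 7.2]{HK04} there are no others, so $\Omega^\bullet$ is the Heckenberger--Kolb calculus.
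\end{remark}

\subsection{Metrics and Levi-Civita connection}
A \emph{quantum metric} is an element $g\in\Omega\otimes_\B\Omega$ with a bimodule map $\imet\colon\Omega\otimes_\B\Omega\to\B$ such that
\[
(\imet\otimes\id)(\omega\otimes g)=\omega=(\id\otimes\imet)(g\otimes\omega),\qquad\omega\in\Omega.
\]
The inverse $\imet$ is then unique and $g$ is central \cite[Section 1.3]{BM}. The metric is \emph{covariant} if $g$ is invariant and $\imet$ is covariant. Put $\gb_x=\sigma(\gamma_x)$.

\begin{lemma}
We have $\gb_x=\sum_{\beta\in\Delta_x}\mu_\beta\,f_\beta\otimes v_\beta$, where $\mu_\beta=\theta_x\,q^{(2\rho_S,\beta)}$.
\end{lemma}

\begin{proof}
On $U_S$ the square of the antipode is $z\mapsto K_{2\rho_S}^{-1}zK_{2\rho_S}$. Hence the invariants of $V_{x,-}\otimes V_{x,+}$ are the multiples of $\sum q^{(2\rho_S,\beta)}f_\beta\otimes v_\beta$. Applying \eqref{eq:pipisigma} to $\sigma(\gb_x)=\gamma_x$ gives $\mu_{\alpha_x}=q^{(\alpha_x,\alpha_x)}$. By \eqref{eq:koszul} this fixes the multiple as claimed.
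\end{proof}

\begin{proposition}\label{prop:metrics}
The covariant quantum metrics on $\Omega$ are
\begin{equation}\label{eq:metric}
g=\sum_x(a_x\gamma_x+b_x\gb_x),\qquad a_x,b_x\in\C^\times.
\end{equation}
Such a metric is symmetric if and only if $a_x=b_x$ for all $x$. The connection $\nabla$ is the only covariant connection on $\Omega$, and it is a quantum Levi-Civita connection for each of these metrics.
\end{proposition}

\begin{proof}
By Schur's lemma the $\gamma_x$ and $\gb_x$ form a basis of the invariants of $P\otimes P$. Invertibility forces all coefficients to be non-zero. In that case the inverse is induced by the pairing on $P$ whose only non-zero values are
\begin{equation}\label{eq:inverse}
(f_\beta,v_\beta)=a_x^{-1},\qquad(v_\beta,f_\beta)=(b_x\mu_\beta)^{-1},\qquad\beta\in\Delta_x.
\end{equation}
By Proposition \ref{prop:wedge} we have $\wedge(g)=\sum(a_x-b_x)\wedge(\gamma_x)$, and the $\wedge(\gamma_x)$ are linearly independent. Next, $\nabla g=0$ because $g$ is constant and $\delta_\C=0$. Finally, two covariant connections differ by a morphism $P\to P\otimes P$, by Lemma \ref{lem:bundles}(3), and this is zero by \eqref{eq:parity}.
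\end{proof}

For irreducible flag manifolds and real $q$, this recovers results of \cite{DKOSS,BGKO}. In particular $\nabla$ is then the connection used in \cite{Mat22,Mat26}.

\section{Riemann tensor}\label{sec:riemann}

In this section we compute the curvature
\[
R_\nabla=(\dd\otimes\id-(\wedge\otimes\id)(\id\otimes\nabla))\circ\nabla
\]
of every admissible homogeneous bundle. The \emph{Riemann tensor} is the case $W=P$.

\begin{theorem}\label{thm:riemann}
Let $W$ be admissible. For $s\in\Gamma(W)$ we have
\[
R_\nabla(s)=(\wedge\otimes\id)\big(\sigma_W^{(2)}(s\otimes\kappa)-\kappa\otimes s\big).
\]
In particular $R_\nabla$ is a bimodule map with values in $\Omega^{(1,1)}\otimes_\B\Gamma(W)$.
\end{theorem}

\begin{proof}
On $\Gamma(P\otimes W)$ we have $\nabla=\nabla\otimes\id+(\sigma\otimes\id)(\id\otimes\nabla)$. Since $\wedge\nabla=\dd$ and $\wedge\sigma=-\wedge$, it follows that $R_\nabla=(\wedge\otimes\id)\circ\nabla\circ\nabla$.

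Decomposing $W$, we may assume that all its weights are congruent modulo the roots of $\mathfrak l_S$. Choose $M,\iota,\pi$ for $W$, and write $s=\sum b_i[\pi,m_i]$ as in Lemma \ref{lem:bundles}(2). The curvature is left $\B$-linear, so
\[
R_\nabla(s)=(\wedge\otimes\id)\sum_ib_i\big[(\id\otimes\id\otimes\pi)\delta_M^{(2)},m_i\big]=(\wedge\otimes\id)\,f(s),
\]
where $f=(\id\otimes\id\otimes\pi)\,\delta_M^{(2)}\iota$. This is a morphism $W\to P\otimes P\otimes W$. By our assumption on the weights, its first two legs have total degree zero, so they lie in the mixed part. There we have $\wedge=\wedge\circ\alt$. Finally, \eqref{eq:cross} and naturality give
\[
(\alt\otimes\id)f=(\id\otimes\id\otimes\pi)\,\Q_M\,\iota=\Q_W.\qedhere
\]
\end{proof}

\section{Ricci tensor}\label{sec:ricci}

In this section we contract the Riemann tensor, and then solve the Einstein equation.

\subsection{Definition and computation}
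A \emph{splitting map} is a bimodule map $\spl\colon\Omega^{(1,1)}\to\Omega\otimes_\B\Omega$ with $\wedge\circ\spl=\id$. As in \cite{Mat26}, it need only be defined on $\Omega^{(1,1)}$, where the curvature takes its values. Following \cite[Section 8.1]{BM}, we put
\[
\Ric=(\imet\otimes\id\otimes\id)(\id\otimes\spl\otimes\id)(\id\otimes R_\nabla)(g),\qquad\scal=\imet(\Ric).
\]

\begin{definition}
A splitting map is \emph{standard} if there are $c_{xy}\in\C$ such that
\[
\spl(\wedge\,\omega)=c_{xy}\,\omega-(1-c_{xy})\,\sigma(\omega),\qquad\omega\in\Omega_{x,+}\otimes_\B\Omega_{y,-}.
\]
We write $c_x=c_{xx}$. A metric is \emph{Einstein} with constant $k$ if $\Ric=kg$ for some standard splitting map.
\end{definition}

By Proposition \ref{prop:wedge}, any choice of the $c_{xy}$ defines a splitting map. In the irreducible case this is the one-parameter family of \cite{Mat22,Mat26}.

\begin{theorem}\label{thm:ricci}
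For the metric \eqref{eq:metric} and a standard splitting map we have
\[
\Ric=\sum_x[h_x]_{q_x}\Big(\frac{a_x}{b_x}(1-c_x)\,\theta_x^{-1}\,\gamma_x+\frac{b_x}{a_x}\,c_x\,\theta_x\,\gb_x\Big).
\]
\end{theorem}

\begin{proof}
All maps involved come from morphisms, so we compute in tensor powers of $P$. Put $\eta_x=c_x\gamma_x-(1-c_x)\gb_x$. By Theorem \ref{thm:riemann} and \eqref{eq:braid},
\[
(\spl\otimes\id)R_\nabla(p)=\sum_x\frac{\sigma_P^{(2)}(p\otimes\eta_x)-\eta_x\otimes p}{q_x-q_x^{-1}}.
\]
Correspondingly we write $\Ric=\sum_x(A_x-B_x)/(q_x-q_x^{-1})$.

\textit{The term $B_x$.} It is obtained by inserting $\eta_x$ between the two legs of $g$ and contracting the first two factors. By \eqref{eq:inverse},
\[
B_x=\frac{b_x}{a_x}\,c_x\,\gb_x-\frac{a_x}{b_x}(1-c_x)\,\gamma_x.
\]

\textit{The term $A_x$.} The contraction acts on the first two legs, so it commutes with the second braiding in $\sigma_P^{(2)}$. Therefore
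\[
A_x=\sigma(\Theta\otimes\id)(\eta_x),\qquad\Theta(p)=(\imet\otimes\id)(\id\otimes\sigma)(g\otimes p).
\]
The morphism $\Theta\colon P\to P$ is a scalar on each $V_{x,\pm}$. Let $\nu$ be the highest weight of $V_{x,+}$. It is the image of $\alpha_x$ under the longest element of the Weyl group of $\mathfrak l_S$. Hence $(\nu,\nu)=(\alpha_x,\alpha_x)$ and $(2\rho_S,\nu)=-(2\rho_S,\alpha_x)$, and \eqref{eq:koszul} gives
\[
\mu_\nu\,q^{(\nu,\nu)}=\theta_x^2.
\]
Since $v_\nu$ is a highest and $f_\nu$ a lowest weight vector, \eqref{eq:braiding} gives
\[
\sigma(v_\beta\otimes v_\nu)=q^{(\beta,\nu)}v_\nu\otimes v_\beta,\qquad\sigma(f_\beta\otimes f_\nu)=q^{-(\beta,\nu)}f_\nu\otimes f_\beta.
\]
Only the summand $b_x\gb_x$ of $g$ contributes to $\Theta(v_\nu)$, and only $a_x\gamma_x$ contributes to $\Theta(f_\nu)$. We find
\begin{align*}
\Theta(v_\nu)&=b_x\sum_\beta\mu_\beta\,q^{(\beta,\nu)}(f_\beta,v_\nu)\,v_\beta=\frac{b_x}{a_x}\,\theta_x^2\,v_\nu,\\
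\Theta(f_\nu)&=a_x\sum_\beta q^{-(\beta,\nu)}(v_\beta,f_\nu)\,f_\beta=\frac{a_x}{b_x}\,\theta_x^{-2}f_\nu.
\end{align*}
As $\sigma$ exchanges $\gamma_x$ and $\gb_x$, this yields
\[
A_x=\frac{b_x}{a_x}\,c_x\,\theta_x^2\,\gb_x-\frac{a_x}{b_x}(1-c_x)\,\theta_x^{-2}\,\gamma_x.
\]

\textit{The sum.} The result follows from $\theta_x-\theta_x^{-1}=(q_x-q_x^{-1})[h_x]_{q_x}$.
\end{proof}

\subsection{Einstein condition and scalar curvature}

\begin{theorem}\label{thm:einstein}
Let $g$ be the metric \eqref{eq:metric}.
\begin{enumerate}
\item It is Einstein with constant $0$ if and only if $\theta_x^2=1$ for all $x$. In this case $\Ric=0$ for every standard splitting map.
\item It is Einstein with constant $k\neq0$ if and only if
\[
\theta_x^2\neq1\quad\text{and}\quad k\,(a_x\theta_x^{-1}+b_x\theta_x)=[h_x]_{q_x}\qquad\text{for all }x.
\]
In this case necessarily $c_x=a_x/(a_x+\theta_x^2b_x)$.
\end{enumerate}
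\end{theorem}

\begin{proof}
By Theorem \ref{thm:ricci}, the equation $\Ric=kg$ is equivalent to
\[
[h_x]_{q_x}\,c_x=k\,a_x\theta_x^{-1},\qquad[h_x]_{q_x}(1-c_x)=k\,b_x\theta_x\qquad\text{for all }x.
\]
If $k=0$, these say that $[h_x]_{q_x}=0$, that is $\theta_x^2=1$. If $k\neq0$, the first equation requires $[h_x]_{q_x}\neq0$ and then determines $c_x$. The second can be replaced by the sum of the two.
\end{proof}

Setting $a_x=b_x$ gives the first theorem of the introduction.

\begin{corollary}\label{cor:symmetric}
A symmetric covariant Einstein metric with constant $k\neq0$ exists if and only if $q_x^{4h_x}\neq1$ for all $x$. It is then unique, and it is given by
\[
a_x=b_x=\frac1k\,\frac{[h_x]_{q_x}}{q_x^{h_x}+q_x^{-h_x}},\qquad c_x=\frac{1}{1+q_x^{2h_x}}.
\]
One with constant $0$ exists if and only if $q_x^{2h_x}=1$ for all $x$.
\end{corollary}

Let $\qdim(V_x)=\sum_{\beta\in\Delta_x}q^{(2\rho_S,\beta)}$. This is unchanged under $q\mapsto q^{-1}$, by Weyl group invariance of $\Delta_x$.

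\begin{corollary}
For a symmetric covariant metric we have $\imet(g)=\sum_x(\theta_x+\theta_x^{-1})\,\qdim(V_x)$. If it is Einstein, then
\[
\scal=\sum_xa_x^{-1}\,[h_x]_{q_x}\,\qdim(V_x).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:inverse} we have $\imet(g)=\sum_x\sum_{\beta\in\Delta_x}(\mu_\beta^{-1}+\mu_\beta)$, which is the first formula. For the second, multiply by $k$ and use Theorem \ref{thm:einstein}.
\end{proof}

\section{Discussion of the choices}\label{sec:choices}

In this section \emph{$q$ is not a root of unity}. We examine our three choices in turn: covariance, the standard splitting maps, and the calculus.

All modules are now semisimple. We write $V(\mu)$ for the simple $U$-module of highest weight $\mu$, and $\A=\bigoplus_\mu\A_\mu$ for the Peter--Weyl decomposition. Recall that $\A$ is a domain \cite[Lemma 9.1.9]{Jos}. We also use the braiding of $U$-modules, which has the form \eqref{eq:braiding}. We keep the notation $[\psi,m]\in\A$ for matrix coefficients with $\psi$ an arbitrary linear functional.

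\subsection{Covariance is automatic}
Let $\tau$ be the highest root of $\g$.

\begin{lemma}\label{lem:commutant}
Let $a\in\A$ satisfy $ba-ab\in\A_\tau$ for all $b\in\B\cap\A_\tau$. Then $a$ is constant.
\end{lemma}

\begin{proof}
Since $\mathfrak l_S$ has non-zero centre, there is a non-zero morphism $\varphi\colon V(\tau)\to\C$. Let $m_\pm\in V(\tau)$ be non-zero vectors of weight $\pm\tau$, and put $b_\pm=[\varphi,m_\pm]$. We use the hypothesis only for $b_\pm$, so we may assume that $a$ has a weight $\nu$ under right translation.

Suppose that $a$ is not constant, and let $\mu\neq0$ be maximal with $a_\mu\neq0$. Write $a_\mu=\sum_l[\psi_l,n_l]$, with $\psi_l\neq0$ and with the $n_l\in V(\mu)$ linearly independent of weight $\nu$. Only $a_\mu$ contributes to the component of $b_\pm a-ab_\pm$ in $\A_{\tau+\mu}$, and this component vanishes. Writing Cartan products by juxtaposition, we get
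\[
\sum_l(\varphi\psi_l)\otimes(m_\pm n_l)=\sum_l(\psi_l\varphi)\otimes(n_lm_\pm)\quad\text{in }V(\tau+\mu)^*\otimes V(\tau+\mu).
\]
Cartan products of non-zero elements are non-zero, because $\A$ is a domain. The braiding acts on the Cartan component by $q^{(\tau,\mu)}$, so \eqref{eq:braiding} gives
\[
m_+n_l=q^{(\tau,\mu-\nu)}\,n_lm_+,\qquad m_-n_l=q^{-(\tau,\mu+\nu)}\,n_lm_-.
\]
The vectors $n_lm_+$ are linearly independent, and so are the vectors $n_lm_-$. Hence
\[
q^{(\tau,\mu-\nu)}\varphi\psi_l=\psi_l\varphi=q^{-(\tau,\mu+\nu)}\varphi\psi_l.
\]
Thus $(\tau,\mu)=0$, which is impossible for a non-zero dominant weight.
\end{proof}

\begin{theorem}\label{thm:rigid}
Every bimodule map $\Gamma(W)\to\Gamma(W')$ with $W$ admissible comes from a morphism. Every quantum metric on $\Omega$ is covariant, and $\nabla$ is the only bimodule connection on $\Omega$.
\end{theorem}

\begin{proof}
Applying Lemma \ref{lem:commutant} componentwise, central sections are constant. Let $W^\vee$ be the dual of $W$, with coevaluation $e\in W^\vee\otimes W$. A left $\B$-linear map $F$ on $\Gamma(W)$ is recovered from $t=(\id\otimes F)(e)$ by contraction with the evaluation. Hence $F$ comes from a morphism if $t$ is constant. If $F$ is a bimodule map, then $t$ is central, which proves the first claim. The second follows, since a quantum metric is central and its inverse is a bimodule map.

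Let $\nabla'$ be a bimodule connection with generalized braiding $\sigma'$, which is covariant by the first claim. Take $W=P$ and $F=\nabla'-\nabla$. The right Leibniz rules give
\[
bt-tb=(\id\otimes(\sigma'-\sigma))(e\otimes\dd b).
\]
The right-hand side is $U$-linear in $b$, so Lemma \ref{lem:commutant} shows that $t$ is constant. Then $F=0$ by \eqref{eq:parity}.
\end{proof}

Together with Corollary \ref{cor:symmetric}, this shows that the symmetric Einstein metric is unique up to scale among all quantum metrics.

\subsection{Splitting maps}
The classical antisymmetrizer commutes with moving any bundle past a two-form. This property singles out the standard splitting maps.

\begin{proposition}
A splitting map $\spl$ is standard if and only if, for every admissible $W$, we have $(\spl\wedge\otimes\,\id)\,\sigma_W^{(2)}=\sigma_W^{(2)}(\id\otimes\spl\wedge)$ on $\Gamma(W\otimes P_+\otimes P_-)$.
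\end{proposition}

\begin{proof}
Standard maps have this property by \eqref{eq:braid}. Conversely, any $\spl$ comes from a morphism by Theorem \ref{thm:rigid}, so it takes values in the mixed part. Hence $\spl(\wedge\,\omega)=\phi(\omega)-\sigma(\id-\phi)(\omega)$ for an endomorphism $\phi$ of $P_+\otimes P_-$. The hypothesis says that $\phi$ commutes with $\sigma_W^{(2)}$.

Let $W$ be a simple $U$-module with lowest weight vector $w$ of weight $\lambda$. By \eqref{eq:braiding}, the diagonal matrix entry of $\sigma_W^{(2)}$ at $w$ is the operator
\[
p\otimes p'\mapsto q^{(\lambda,\wt\,p-\wt\,p')}\,p\otimes p'.
\]
Letting $\lambda$ vary, we see that $\phi$ preserves $\wt\,p-\wt\,p'$. It also preserves $\wt\,p+\wt\,p'$. So it preserves the line through $v_{\alpha_x}\otimes f_{\alpha_y}$. This vector generates $V_{x,+}\otimes V_{y,-}$, so $\phi$ is a scalar on this module.
\end{proof}

\begin{remark}
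Some such restriction is necessary, since covariance alone makes the Einstein condition vacuous. Consider $\C P^n$ with $g=\gamma+\gb$, dropping the index $x$. Add to a standard splitting map the term $\wedge\,\omega\mapsto t\,\imet(\omega)\,g$, for $\omega\in\Omega_+\otimes_\B\Omega_-$ and $t\in\C$. If $W$ is simple with lowest weight $\lambda$, evaluation on the lowest weight vector gives
\[
(\imet\otimes\id)\,\Q_W=\theta^{-1}\sum_\beta q^{-(2\rho_S,\beta)}\,\frac{q^{2(\lambda,\beta)}-1}{q-q^{-1}}.
\]
For $W=V_\pm$ this equals $\pm\theta^{-1}q^{\pm2}[n+1]_q$, where $\theta=q^{n+1}$. Therefore
\[
\Ric=\theta^{-1}[n+1]_q\big((1-c-q^{-2}t)\,\gamma+(\theta^2c+q^2t)\,\gb\big).
\]
The linear part in $(c,t)$ has determinant $q^{2n}-q^2$. So for $n\geq2$ every constant $k$ can be obtained from some covariant splitting map.
\end{remark}

\subsection{Larger calculi}
Let $\Omega'$ be a covariant first-order calculus over $\B$. Its \emph{cotangent space} $P'=\Omega'/\B^+\Omega'$ is a $U_S$-module and a right $\B$-module. We call $\Omega'$ \emph{local} if $P'$ is finite-dimensional and $\B^+$ acts nilpotently on it. This holds whenever the tangent space is spanned by finitely many elements of $U$, as for the calculi of \cite{HK06,OS}. Indeed, a monomial with $l$ factors $E_i$ or $F_i$ vanishes on $(\B^+)^{l+1}$.

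\begin{theorem}\label{thm:nogo}
Let $\Omega'$ be a local covariant calculus having $\Omega$ as a quotient, and suppose that $P'$ is multiplicity-free. If $\Omega'$ has a covariant quantum metric, then $\Omega'=\Omega$.

In particular, on a non-irreducible flag manifold, no such calculus with the classical isotropy representation $\g/\mathfrak l_S$ has a covariant quantum metric.
\end{theorem}

\begin{proof}
The map $b\mapsto\dd b$ exhibits $P'/P'\B^+$ as a quotient of $\B^+/(\B^+)^2$. Evaluation at $1$ on $\Omega$ maps $P'/P'\B^+$ onto $P$. By Lemma \ref{lem:derivations} below, we conclude that $P'/P'\B^+\cong P$.

Consider the category of right $\B$-modules with a compatible $U_S$-action. The metric and its inverse are the unit and counit of an adjunction between the functor $-\otimes_\B\Omega'$ and itself. Regard a $U_S$-module $W$ as a $\B$-module through $\varepsilon$, so that $W\otimes_\B\Omega'=W\otimes P'$. The adjunction gives $\Hom(P',W)\cong\Hom(\C,W\otimes P')$, that is
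\[
\Hom_{U_S}(P'/P'\B^+,W)\cong(W\otimes Z)^{U_S},\qquad Z=\{p\in P':p\B^+=0\}.
\]
As $W$ is arbitrary, $Z\cong P^*\cong P$.

Every simple summand of $Z$ thus occurs in $P'/P'\B^+$. Since $P'$ is multiplicity-free, $Z\cap P'\B^+=0$. If $P'\B^+$ were non-zero, then the last non-zero term $P'(\B^+)^l$ would lie in this intersection. Hence $P'\cong P$, and $\Omega'\to\Omega$ is an isomorphism by Takeuchi's equivalence \cite[Theorem 1]{Tak}.

Finally, $\g/\mathfrak l_S$ is multiplicity-free, and it has the dimension of $P$ only in the irreducible case.
\end{proof}

\appendix

\section{Examples and classical limit}\label{sec:examples}

\subsection*{Irreducible flag manifolds}
There is a single index $x$. The metric $a(\gamma+\gb)$ has Einstein constant $k=[h]_{q_x}/(a(q_x^h+q_x^{-h}))$, with the following values of $h$ and $q_x$.
\[
\begin{array}{l|c|c}
 & h & q_x\\\hline
\text{Grassmannian of subspaces of }\C^n & n & q\\
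\text{quadric of dimension }n & n & q\ (n\text{ even}),\ q^2\ (n\text{ odd})\\
\text{Lagrangian Grassmannian of }\C^{2n} & n+1 & q^2\\
\text{spinor variety of }\C^{2n} & 2n-2 & q\\
\text{Cayley plane} & 12 & q\\
\text{Freudenthal variety} & 18 & q
\end{array}
\]

For $\C P^n$ we have $h=n+1$ and $\qdim(V)=[n]_q$. The normalization $a=-q^{n-1}$ gives
\[
k=-\frac{q^2\,[n+1]_q}{1+q^{2n+2}},\qquad c=\frac1{1+q^{2n+2}},\qquad\scal=-q^{1-n}[n]_q[n+1]_q.
\]
These are the values of \cite{Mat22}. The Einstein condition for this metric fails exactly when $q^{2n+2}=-1$. When $q^{2n+2}=1$, the metric is Ricci-flat. For $n\geq2$ it is not flat, because
\[
(\pi^+\otimes\pi^-\otimes\id)\,\Q_P=\frac{K_x^2-1}{q-q^{-1}}
\]
acts by $q$ on $v_\beta$ for $\beta\neq\alpha_x$.

\subsection*{Other flag manifolds}
For a full flag manifold all $h_x$ equal $2$. For flags in $\C^n$ with successive quotients of dimensions $n_1,\dots,n_l$, the Koszul numbers are $n_i+n_{i+1}$. The coefficients of the symmetric Einstein metric are then proportional to
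\[
\frac{q^{n_i+n_{i+1}}-q^{-n_i-n_{i+1}}}{q^{n_i+n_{i+1}}+q^{-n_i-n_{i+1}}},\qquad1\leq i<l.
\]

\subsection*{Classical limit}
As $q\to1$, Corollary \ref{cor:symmetric} gives $c_x\to1/2$, the coefficient of the antisymmetrizer, and $a_x\to h_x/2k$. Here $a_x$ is the value of the metric on the pair of root vectors $E_x,F_x$. The invariant K\"ahler--Einstein metric takes on $E_\alpha,F_\alpha$ a value proportional to $(2\rho-2\rho_S,\alpha^\vee)$ \cite[Chapter 8]{Besse}. Up to scale, our metric therefore tends to the restriction of the K\"ahler--Einstein metric to the horizontal distribution.

\section{Point derivations}\label{sec:derivations}

In this appendix $q$ is not a root of unity. We prove the bound used in Theorem \ref{thm:nogo}.

Let $N=V(\lambda)$ with $\lambda=\sum_x\omega_x$. Let $v$ be a highest weight vector, let $\xi\in N^*$ be the weight vector with $\xi(v)=1$, and put $\xi'(f)=f(v)$. We use the known fact that $\B$ is generated by the elements
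\[
p(n,f)=[\xi\otimes\xi',n\otimes f],\qquad n\in N,\ f\in N^*,
\]
see \cite{Sto} and \cite[Section 3.1]{HK06}.

\begin{lemma}\label{lem:derivations}
We have $\dim\B^+/(\B^+)^2\leq\dim P$.
\end{lemma}

\begin{proof}
Let $D\colon\B\to\C$ be linear with $D(bb')=D(b)\varepsilon(b')+\varepsilon(b)D(b')$. Put $\eta(n)=Dp(n,\xi)$ and $\eta'(f)=Dp(v,f)$. Take a weight basis $\{n_i\}$ of $N$ starting with $v$, with dual basis $\{f_i\}$. There is a $U$-invariant tensor $\sum t_if_i\otimes n_i$ with $t_1=1$, and it gives $p(n,f)=\sum t_i\,p(n,f_i)p(n_i,f)$. Hence
\[
Dp(n,f)=\eta(n)\xi'(f)+\xi(n)\eta'(f).
\]
So $D$ is determined by $\eta$ and $\eta'$, and $\eta(v)=\eta'(\xi)=0$.

\textit{The functional $\eta$.} Put $Y(n\otimes n')=[\xi\otimes\xi\otimes\xi'\otimes\xi',\,n\otimes n'\otimes\xi\otimes\xi]$. We apply the braiding of $U$-modules to the two middle factors, using $(\xi'\otimes\xi)\br_{N,N^*}=q^{-(\lambda,\lambda)}\xi\otimes\xi'$. By \eqref{eq:braiding} this gives
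\[
Y(n\otimes n')\equiv q^{(\lambda,\lambda-\wt\,n')}\,p(n,\xi)\,p(n',\xi)\pmod{(\B^+)^2}.
\]
Therefore $DY(n\otimes n')=\eta(n)\xi(n')+q^{(\lambda,\lambda-\wt\,n')}\xi(n)\eta(n')$. We also have $Y\circ\br_{N,N}=q^{(\lambda,\lambda)}Y$.

Let $n\in\ker\xi$ be a weight vector. Then $DY(n\otimes F_xv)=DY(F_xv\otimes n)=0$. The vector $\br_{N,N}(n\otimes F_xv)$ is a linear combination of $F_xv\otimes n$ and $v\otimes F_xn$, and the second coefficient is non-zero. It follows that $\eta(F_xn)=0$.

For $z\in U_S$, the map $b\mapsto D(zb)$ is again a point derivation. Hence $\eta(zF_xn)=0$ for any monomial $z$ in the $F_j$ with $j\in S$. Thus $\eta$ kills every monomial in the $F_i$ applied to $v$ which contains at least two factors with index outside $S$. So $\eta$ is determined by its restriction to $\sum_xU_SF_xv$, a space of dimension $\dim P_-$.

\textit{The functional $\eta'$.} Repeat the argument with $[\xi\otimes\xi\otimes\xi'\otimes\xi',\,v\otimes v\otimes f\otimes f']$. For $f\in\ker\xi'$, the vector $\br_{N^*,N^*}(E_x\xi\otimes f)$ is a combination of $f\otimes E_x\xi$ and $E_xf\otimes\xi$, which gives $\eta'(E_xf)=0$. So $\eta'$ is determined by its restriction to $\sum_xU_SE_x\xi$, a space of dimension $\dim P_+$.
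\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} H. Azad, M. Barry, G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra 18 (1990), 551--562.

\bibitem{BM} E. J. Beggs, S. Majid, \emph{Quantum Riemannian Geometry}, Springer, 2020.

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BGKO} J. Bhowmick, B. Ghosh, A. O. Krutov, R. \'O Buachalla, \emph{Levi-Civita connection on the irreducible quantum flag manifolds}, arXiv:2411.03102.

\bibitem{COR} A. Carotenuto, R. \'O Buachalla, J. Razzaq, \emph{Noncommutative complex structures for the full quantum flag manifold of quantum $SU(3)$}, arXiv:2411.07767.

\bibitem{DKOSS} F. D\'iaz Garc\'ia, A. Krutov, R. \'O Buachalla, P. Somberg, K. R. Strung, \emph{Holomorphic relative Hopf modules over the irreducible quantum flag manifolds}, Lett. Math. Phys. 111 (2021), arXiv:2005.09652.

\bibitem{Gra} J. E. Grabowski, \emph{Braided enveloping algebras associated to quantum parabolic subalgebras}, arXiv:0706.0455.

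\bibitem{HK04} I. Heckenberger, S. Kolb, \emph{The locally finite part of the dual coalgebra of quantized irreducible flag manifolds}, Proc. London Math. Soc. 89 (2004), 457--484.

\bibitem{HK06} I. Heckenberger, S. Kolb, \emph{De Rham complex for quantized irreducible flag manifolds}, J. Algebra 305 (2006), 704--741.

\bibitem{Jos} A. Joseph, \emph{Quantum Groups and Their Primitive Ideals}, Springer, 1995.

\bibitem{Kra} U. Kr\"ahmer, \emph{Dirac operators on quantum flag manifolds}, Lett. Math. Phys. 67 (2004), 49--59.

\bibitem{KO} A. O. Krutov, R. \'O Buachalla, \emph{Curvature of positive relative line modules over the quantum projective spaces}, preprint, 2022.

\bibitem{Lus} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{Maj99} S. Majid, \emph{Double-bosonization of braided groups and the construction of $U_q(\g)$}, Math. Proc. Cambridge Philos. Soc. 125 (1999), 151--192.

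\bibitem{Maj05} S. Majid, \emph{Noncommutative Riemannian and spin geometry of the standard $q$-sphere}, Comm. Math. Phys. 256 (2005), 255--285.

\bibitem{Mat21} M. Matassa, \emph{Fubini-Study metrics and Levi-Civita connections on quantum projective spaces}, Adv. Math. 393 (2021), arXiv:2010.03291.

\bibitem{Mat22} M. Matassa, \emph{Quantum Riemannian geometry of quantum projective spaces}, J. Geom. Phys. 179 (2022), 104611.

\bibitem{Mat26} M. Matassa, \emph{The Einstein condition for quantum irreducible flag manifolds}, arXiv:2603.11786.

\bibitem{OS} R. \'O Buachalla, P. Somberg, \emph{Lusztig's quantum root vectors and a Dolbeault complex for the A-series full quantum flag manifolds}, arXiv:2312.13493.

\bibitem{Sto} J. V. Stokman, \emph{The quantum orbit method for generalized flag manifolds}, Math. Res. Lett. 10 (2003), 469--481.

\bibitem{Tak} M. Takeuchi, \emph{Relative Hopf modules: equivalences and freeness criteria}, J. Algebra 60 (1979), 452--471.

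\bibitem{Tan} T. Tanisaki, \emph{Differential calculus on quantized irreducible flag manifolds}, arXiv:2609.13687.

\end{thebibliography}

\end{document}
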